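\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\para}[1]{\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
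\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The Manin constant over number fields and the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Manin constant of a modular parametrization is its derivative at the cusp $\infty$, measured in the Lie algebra of the N\'eron model. For elliptic curves over $\Q$, \v{C}esnavi\v{c}ius, Neururer, and Saha bounded it in terms of the modular degree, and Chi, Liu, and Nie have since proved the conjectures of Manin and Stevens. We determine which derivatives occur for every strongly modular abelian variety over every number field. If the nebentypus acts by endomorphisms, then every element of the Lie algebra of the N\'eron model is the derivative of a parametrization by $X_1(N)$, where $N$ is the conductor. In general, one obtains exactly the Lie algebra of a canonical isogenous cover. This extends Stevens's conjecture to $\Q$-curves and to all dimensions. The level $N$ is best possible in general, and the level of the associated newform can be too small already for an elliptic curve over $\Q(\sqrt2)$.
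\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ with conductor $N$, newform $f$, and N\'eron differential $\omega_E$. For a level $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$, the \emph{Manin constant} of a surjection $\phi\colon X_\Gamma\to E$ is the integer $c_\phi$ with
\[
\phi^*(\omega_E)=c_\phi\cdot f(q)\,\tfrac{dq}{q}.
\]
Manin \cite{Man71} predicted that $c_\phi=\pm1$ when $\phi$ is optimal. Stevens \cite{Ste89} predicted that for $\Gamma=\Gamma_1(N)$ every $E$, optimal or not, has a parametrization with $c_\phi=1$.

After work of Mazur \cite{Maz78}, Edixhoven \cite{Edi91}, and others, \v{C}esnavi\v{c}ius \cite{Ces18} settled Manin's conjecture at the semistable primes. The main theorem of \v{C}esnavi\v{c}ius, Neururer, and Saha \cite{CNS24} applies at all primes: it gives $c_\phi\mid\deg(\phi)$ for $X_1(N)$ and $c_\phi\mid6\deg(\phi)$ for every $\Gamma$. In a recent preprint, Chi, Liu, and Nie \cite{CLN26} proved both conjectures by means of the unbounded denominators theorem of Calegari, Dimitrov, and Tang \cite{CDT25}. For $X_1(N)$, this sharpens the divisibility to $c_\phi^2\mid\deg(\phi)$. Parametrizations of such $E$ at higher levels were studied by Jeon and Kwon \cite{JK26}.

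Elliptic curves over $\Q$ are only a small part of what modular Jacobians dominate. Over $\overline\Q$, their elliptic quotients are the \emph{$\Q$-curves}, that is, the elliptic curves isogenous to all their conjugates \cite{Shi71, Rib04, KW09}. For these, Gonz\'alez and Lario \cite{GL01} introduced a Manin ideal and proposed an analogue of Manin's conjecture. Manin constants in higher dimension were studied in \cite{CES03, ARS06}, and the direct analogue of Manin's conjecture was disproved in \cite[Section 5]{Ces18}. In this article we show that Stevens's statement extends to both settings, and we determine all the constants that occur.

We use the model of $X_1(M)$ in which the cusp $\infty$ and the parameter $q$ are rational. For an abelian variety $A$ over a number field $K$ with N\'eron model $\cA$, a \emph{parametrization of level $M$} is a $K$-morphism $\phi\colon X_1(M)_K\to A$ with $\phi(\infty)=0$. We set
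\[
c_\phi:=d\phi\big(\tfrac{\partial}{\partial q}\big|_{\infty}\big)\in\Lie\cA ,
\]
where the integrality comes from the N\'eron property. For an elliptic curve over $\Q$, pairing with $\omega_E$ recovers the integer above. For an elliptic curve over $K$ with N\'eron model $\cE$, pairing with the module $\omega_\cE$ of N\'eron differentials gives the \emph{Manin ideal} $\fc_\phi:=\langle\omega_\cE,c_\phi\rangle\subset\cO_K$.

Following Guitart and Quer \cite{GQ14}, but allowing complex multiplication, we call $A$ \emph{strongly modular} if $B:=\Res_{K/\Q}(A)$ is isogenous to a product of abelian varieties $A_f$ attached to newforms of weight $2$. Then $L(A/K,s)$ is a product of $L$-functions of newforms. By the \emph{conductor} of $A$ we mean that of this $L$-function, equivalently, that of $B$:
\[
N=|\mathrm{disc}(K)|^{2\dim A}\cdot\mathrm{Norm}_{K/\Q}(\text{the conductor ideal of }A).
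\]

\begin{thm}[Corollary \ref{cor:elliptic}]\label{main-elliptic}
For a strongly modular elliptic curve $E$ of conductor $N$ over a number field $K$, suppose that $E$ has complex multiplication or that $j(E)$ lies in a compositum of quadratic fields. Then the nonzero Manin ideals of the parametrizations
\[
\phi\colon X_1(N)_K\to E
\]
are precisely the integral ideals in the class of $\omega_\cE$. In particular, $\fc_\phi$ can be made coprime to any given nonzero ideal, and $\fc_\phi=(1)$ occurs if and only if $E$ has a global minimal Weierstrass equation.
\end{thm}

The supposition is automatic if $[K:\Q]\le2$, or if $E$ is an \emph{optimal} quotient of some $J_1(M)_K$, that is, a quotient with connected kernel. Every $\Q$-curve is isogenous over $\overline\Q$ to a curve to which the theorem applies (see Remark \ref{rem:Qcurves}). For $K=\Q$, the theorem is Stevens's conjecture, and we claim nothing beyond \cite{CLN26} in that case.

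Theorem \ref{main-elliptic} is a special case of a result that has no restriction on the dimension or on the member of the isogeny class. The characters of the newforms in $B$ combine into the \emph{nebentypus}
\[
\eps\colon(\Z/N\Z)^\times\to(\End(B)\otimes\Q)^\times,
\]
which we call \emph{integral} if its values lie in $\End(B)$. In general, the sublattice $\bigcap_d\eps(d)H_1(B(\C),\Z)$ defines an isogeny $B^\flat\to B$ over $\Q$, the smallest one whose source has integral nebentypus. We let $\cB$ and $\cB^\flat$ be the N\'eron models over $\Z$.

\begin{thm}[Theorem \ref{thm:image} and Lemma \ref{lem:neben}]\label{main-general}
For a strongly modular abelian variety $A$ of conductor $N$ over a number field $K$ and a multiple $M$ of $N$,
\[
\{c_\phi\mid\phi\text{ is a parametrization of $A$ of level }M\}=\Lie\cB^\flat\quad\text{inside}\quad\Lie\cB=\Lie\cA.
\]
In particular, if the nebentypus is integral, then every element of $\Lie\cA$ is $c_\phi$ for some $\phi\colon X_1(N)_K\to A$. This is the case if $B$ is a quotient of some $J_0(M')$, and also if $K/\Q$ is abelian and $A$ is an optimal quotient of some $J_1(M')_K$.
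\end{thm}

Thus, when the nebentypus is integral, a differential on $A$ extends to $\cA$ if and only if all its pullbacks to $X_1(N)_K$ have integral $q$-expansions. Corollary \ref{cor:X0} gives a version for the curves between $X_1(N)$ and $X_0(N)$.

As in \cite{CES03, ARS06}, we say that a surjection $J_1(M)_K\to A$ \emph{has Manin constant $1$} if the pullbacks of the N\'eron differentials form a saturated submodule of $\cO_K[[q]]\,dq$. An optimal quotient map may fail to have this property, but it can always be replaced by one that has it.

\begin{thm}[Theorem \ref{thm:optimal}]\label{main-optimal}
For an abelian variety $A$ over an abelian number field $K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an optimal quotient of some $J_1(M)_K$;
\item[(ii)] $A$ is an optimal quotient of some $J_1(M)_K$ by a map with Manin constant $1$;
\item[(iii)] $A$ is strongly modular with integral nebentypus, and every $K$-isogeny $A'\to A$ that is \'etale on N\'eron models is an isomorphism.
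\end{enumerate}
\end{thm}

The conductor $N$ is the product of the levels of the newforms in $L(A/K,s)$, and one might hope to replace it by their least common multiple. This is impossible. Example \ref{eg:surface} is an abelian surface for which the levels that work are exactly the multiples of $N=14\cdot34$. Example \ref{eg:Qcurve} is an isogeny class of elliptic curves over $\Q(\sqrt2)$ for which every parametrization at the level of the newform, optimal or not, has Manin ideal divisible by $\sqrt2$. We do not determine the least level that works for each individual $A$.

The proof begins with the method of \cite{CLN26}, whose authors credit the idea to Yin: the unbounded denominators theorem turns an integral formal curve in $\cA$ whose logarithm comes from a cuspform into a parametrization. We prove the version that we need in \S\ref{s:criterion} and do not use the results of \cite{CLN26}. For an elliptic curve over $\Q$, the formal curve is supplied by Honda's theorem \cite{Hon70}, which identifies the formal group of $\cA$ with that of the $L$-function (see \cite{DN90} for extensions to higher dimension). In our generality these formal groups need not be isomorphic, and the new work consists of two steps that deal with this.

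The first step is local. In \S\ref{s:local}, we show that modulo each power of $p$ the discrepancy between the two formal groups is a \emph{rational} function of the operator $V\colon q\mapsto q^p$. The reason is that algebraic power series have automatic coefficients. Clearing denominators produces enough parametrizations, but with an uncontrolled power of $p$ in the level. The second step, in \S\ref{s:level}, brings this power down to the one in the conductor. It combines a form of Ihara's lemma with a dimension count in which $\val_p(N)$ appears as a codimension.

\para{Notation and conventions}\label{conv}
Our $X_1(M)$ classifies embeddings of $\mu_M$ into elliptic curves; the Fricke involution identifies it with the model in \cite{CNS24}. A neighborhood of $\infty$ has a smooth $\Z$-model whose completion along $\infty$ is $\operatorname{Spf}\Z[[q]]$ (see \cite[proof of Lemma 6.1.6]{CES03}). The diamond operators and the degeneracy maps $z\mapsto dz$ are defined over $\Q$. We write $\fH$ for the upper half-plane and set $q=e^{2\pi iz}$. The parametrizations of level $M$ form the group
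\[
\Par_M(A)=\Hom_K(J_1(M)_K,A).
\]
Weil restriction commutes with the formation of N\'eron models \cite[Section 7.6]{BLR90}, so replacing $A$ by $\Res_{K/\Q}(A)$ preserves $\Par_M(A)$, the lattice $\Lie\cA$, and the map $\phi\mapsto c_\phi$.

In \S\S\ref{s:local}--\ref{s:level}, $A$ is an abelian variety of dimension $g$ over $\Q$ and $p$ is a prime. We set
\[
W:=\Lie A,\qquad\fa:=\Lie\cA,\qquad\fa_p:=\fa\otimes\Z_p,\qquad H:=H_1(A(\C),\Z)\subset W_\C .
\]
A subscript $(p)$ means $-\otimes\Z_{(p)}$. We write $I_p$ for an inertia group and $\Frob_p$ for an arithmetic Frobenius at $p$.

\section{$p$-typical curves on N\'eron models}\label{s:local}

The goal of this section is Corollary \ref{cor:L}: every tangent vector of the N\'eron model lies on a formal curve whose logarithm is a polynomial divided by the Euler factor. We begin by reviewing the part of Cartier theory that we use.

\para{Formal curves}\label{curves}
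A \emph{curve} is an element of the kernel of $\cA(\Z_p[[q]])\to\cA(\Z_p)$. We fix \'etale coordinates $t=(t_1,\dots,t_g)$ on a neighborhood of the zero section of $\cA_{\Z_p}$ that vanish on this section. Then $\gamma\mapsto t(\gamma)$ is a bijection from the set of curves to $(q\Z_p[[q]])^g$. The formal logarithm has integral partial derivatives, so
\begin{equation}\label{eq:log}
\textstyle\log=\sum_{I\ne0}b_It^I\quad\text{with}\quad|I|\cdot b_I\in\fa_p ,
\end{equation}
and the $b_I$ with $|I|=1$ form a basis of $\fa_p$.

Let $\cC\subset qW_{\Q_p}[[q]]$ be the group of logarithms of curves. For $\lambda=\sum v_nq^n$ in $\cC$, every $nv_n$ lies in $\fa_p$, and so does the first nonzero $v_n$. The group $\cC$ is compact for coefficientwise convergence, so it is a closed $\Z_p$-submodule. It is stable under $\End(A)$ and under the operators
\[
\textstyle V_m\lambda:=\lambda(q^m)\quad\text{and}\quad F_m\lambda:=\sum_{\zeta^m=1}\lambda(\zeta q^{1/m})=m\sum_nv_{mn}q^n .
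\]
We set $V:=V_p$ and $\Lambda:=\Z_p[[V]]$, and we identify $\sum w_kq^{p^k}$ with $\sum w_kV^k\in W_{\Q_p}[[V]]$. The \emph{$p$-typical} curves give the $\Lambda$-module
\[
C:=\cC\cap W_{\Q_p}[[V]].
\]
For any $\lambda=\sum v_nq^n$ and any $m$ prime to $p$, we set $\lambda^{(m)}:=\sum_kv_{mp^k}V^k$.

\begin{lem}[Cartier]\label{lem:cartier}
A series $\lambda\in qW_{\Q_p}[[q]]$ lies in $\cC$ if and only if $\lambda^{(m)}\in C$ for every $m$ prime to $p$. The constant term induces an isomorphism $C/VC\cong\fa_p$, and any lift of a basis of $\fa_p$ is a $\Lambda$-basis of $C$.
\end{lem}

\begin{proof}
The first assertion follows from the identities
\[
\textstyle\lambda^{(m)}=\prod_{\ell\ne p}\big(1-\frac1\ell V_\ell F_\ell\big)\frac1mF_m\lambda\quad\text{and}\quad\lambda=\sum_{p\nmid m}V_m\lambda^{(m)},
\]
where $\ell$ ranges over primes. In particular, $C\to\fa_p$ is surjective. The first nonzero coefficient of an element of $C$ lies in $\fa_p$, so the rest follows by successive approximation.
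\end{proof}

\para{Algebraic power series}\label{DL}
We use the following theorem of Denef and Lipshitz \cite[Theorems 3.1 and 4.1]{DL87}, which extends a theorem of Christol. If $\sum h_nq^n\in\Z_p[[q]]$ is algebraic over $\Q_p(q)$, then for every $r$ a finite automaton computes $h_n\bmod p^r$ from the base $p$ digits of $n$. In particular, the sequence $(h_{p^k}\bmod p^r)_{k\ge0}$ is eventually periodic.

\begin{prop}\label{prop:periodic}
For a polynomial $P\in(\End(A)\otimes\Q)[X]$ such that $P(\Frob_p)$ kills $(T_\ell A)^{I_p}\otimes\Q$ for some prime $\ell\ne p$, there are an integer $n>0$ and a $\Lambda$-basis $w_1,\dots,w_g$ of $C$ with
\[
nP(V)w_i\in\fa_p[[V]]
\]
such that the coefficients of each $nP(V)w_i$ are eventually periodic modulo every power of $p$.
\end{prop}

\begin{proof}
Let $G$ be the identity component of $\cA_{\F_p}$ and let $\pi$ be its Frobenius endomorphism. Reduction identifies $(T_\ell A)^{I_p}$ with $T_\ell G$, and $\Frob_p$ with $\pi$. We choose an $n$ with $nP=\sum e_kX^k\in\End(A)[X]$. The endomorphism $\sum e_k\pi^k$ of $G$ kills $T_\ell G$, so its image is unipotent, and hence is killed by a power of $p$. After enlarging $n$, we therefore have $\sum e_k\pi^k=0$.

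Let $\gamma_i$ be the curve with $t_i(\gamma_i)=q$ and $t_j(\gamma_i)=0$ for $j\ne i$. By Lemma \ref{lem:cartier}, the $w_i:=(\log\gamma_i)^{(1)}$ form a basis of $C$. Consider the curve
\[
\textstyle\delta_i:=\sum_ke_k\big(\gamma_i(q^{p^k})\big),\quad\text{for which}\quad(\log\delta_i)^{(1)}=nP(V)w_i .
\]
Modulo $p$, the substitution $q\mapsto q^p$ acts on curves as $\pi$ does. Thus $\delta_i$ reduces to $0$, that is, $t(\delta_i)\equiv0\bmod p$.

Let $\Omega$ be the algebraic closure of $\Q_p(q)$ in $\Q_p((q))$. Since $t$ is \'etale, each $\gamma_i(q^{p^k})$ lies in $A(\Omega)$. Hence so does $\delta_i$, and the coordinates of $t(\delta_i)$ are algebraic power series. By \eqref{eq:log}, the term $b_It(\delta_i)^I$ of $\log\delta_i$ lies in $\frac{p^{|I|}}{|I|}\fa_p[[q]]$. These terms are integral and algebraic, and they tend to $0$ $p$-adically. Consequently, $\log\delta_i$ lies in $\fa_p[[q]]$ and is congruent modulo each $p^r$ to a vector of algebraic power series. It remains to apply \S\ref{DL}.
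\end{proof}

\begin{cor}\label{cor:L}
For $P$ as in Proposition \ref{prop:periodic} with $P(0)=1$ and $P(V)^{-1}W\subset C\otimes\Q$, the $\Z_{(p)}[V]$-module
\[
L:=\{w\in C\mid P(V)w\in W[V]\}
\]
has the following properties:
\begin{enumerate}
\item[(a)] $p^s\fa_{(p)}[V]\subset P(V)L\subset p^{-s}\fa_{(p)}[V]$ for some $s\ge0$;
\item[(b)] the constant term induces an isomorphism $L/VL\cong\fa_{(p)}$.
\end{enumerate}
\end{cor}

\begin{proof}
The assumption and Proposition \ref{prop:periodic} give an $s$ with
\begin{equation}\label{eq:sandwich}
p^s\fa_p[[V]]\subset P(V)C\subset p^{-s}\fa_p[[V]],
\end{equation}
and (a) follows by intersecting with $W[V]$.

For (b), we take $n$ and $w_i$ from the proposition and set $r:=s+1+\val_p(n)$. By periodicity, there are a $d>0$ and polynomials $u_i\in\fa[V]$ with
\[
(1-V^d)\,nP(V)w_i\equiv u_i\bmod p^r\fa_p[[V]].
\]
By \eqref{eq:sandwich}, the series $(nP(V))^{-1}u_i$ differs from $(1-V^d)w_i$ by an element of $pC$. Thus these series lie in $L$, and their constant terms form a basis of $\fa_{(p)}$. Finally, an element of $L$ with vanishing constant term is $Vw$ for some $w\in C$ by Lemma \ref{lem:cartier}, and then $w\in L$.
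\end{proof}

\section{An integrality criterion for parametrizations}\label{s:criterion}

We now show that the formal group detects the denominators of an element of $\Par_M(A)\otimes\Q$. This is a version for abelian varieties of the lifting theorem of \cite{CLN26}, and we follow the method used there.

\para{Logarithms and periods}\label{periods}
For $\phi\in\Par_M(A)$, we let $\lambda_\phi\in qW[[q]]$ be the logarithm of the expansion of $\phi$ at $\infty$, so that $\lambda_\phi=c_\phi q+\cdots$. We extend this notation linearly to $\Par_M(A)\otimes\Q$. As a function $\fH\to W_\C$, the series $\lambda_\phi$ is a primitive of a vector of cuspforms of weight $2$. Its periods
\[
\Gamma_1(M)\ni\gamma\mapsto\lambda_\phi(\gamma z)-\lambda_\phi(z)\in H\otimes\Q
\]
define a homomorphism that kills the parabolic elements. Its image is $\phi_*H_1(J_1(M)(\C),\Z)$.

We let $\cP$ be the group of holomorphic functions $\lambda\colon\fH\to W_\C$ such that $\lambda\circ\gamma-\lambda$ is a constant in $H_{(p)}$ for all $\gamma$ in some congruence subgroup of $\SL_2(\Z)$. The group $\mathrm{GL}_2^+(\Q)$ acts on $\cP$ by composition, and $p\cP$ contains all the constant functions.

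\para{Unbounded denominators}\label{CDT}
By \cite[Theorem 1.0.1]{CDT25}, a modular form of integral weight for a finite index subgroup of $\SL_2(\Z)$ that is holomorphic on $\fH$, is meromorphic at the cusps, and has its expansion in $\Z[[q]]$ is a modular form for a congruence subgroup.

The same then holds for a modular function $h$ with expansion in $\Z[[q]]$ that has poles in $\fH$. Indeed, $h$ is algebraic over $\C(j)$, so also over $\Q(j)$ because its coefficients are rational. Hence $Q(j)h$ is integral over $\Z[j]$ for some nonzero $Q\in\Z[X]$, and the theorem applies to $\Delta^kQ(j)h$ for large $k$.

\begin{prop}\label{prop:criterion}
For a $\phi\in\Par_M(A)\otimes\Q$, the following are equivalent:
\[
\textup{(i)}\ \phi\in\Par_M(A)_{(p)};\qquad\textup{(ii)}\ \lambda_\phi\in\cC;\qquad\textup{(iii)}\ \lambda_\phi\in\cP .
\]
\end{prop}

\begin{proof}
The N\'eron property, applied to the smooth model of \S\ref{conv}, shows that (i) implies (ii).

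Suppose that (ii) holds. After multiplying by an integer prime to $p$, we may assume that $p^r\phi\in\Par_M(A)$ for some $r$. The formal point $\exp(\lambda_\phi)\in A(\Q[[q]])$ is integral at $p$ by assumption. It is integral at every prime $\ell\ne p$ because $p^r$ is an automorphism of the formal group of $\cA_{\Z_\ell}$.

By \cite[Section 6.4, Theorem 1]{BLR90}, we may embed $\cA$ into a projective space over $\Z$. We choose homogeneous coordinates $x_i$ in which the zero section is $(1:0:\dots:0)$. The map
\[
\widetilde\phi\colon\fH\to A(\C),\qquad z\mapsto\lambda_\phi(z)\bmod H,
\]
is invariant under a finite index subgroup of $\Gamma_1(M)$ and extends to the cusps. The functions $(x_i/x_0)\circ\widetilde\phi$ have expansions in $\Z[[q]]$, so by \S\ref{CDT} they are invariant under a congruence subgroup. Therefore so is $\widetilde\phi$, which gives (iii).

To deduce (i) from (iii), we need to see that all the periods on $\Gamma_1(M)$ lie in $H_{(p)}$. As in Wohlfahrt's theorem, it suffices to show that the parabolic elements $\mat1101$ and $\mat10M1$ generate a subgroup with the same closure as $\Gamma_1(M)$ in $\SL_2(\widehat\Z)$. The closure of this subgroup contains $\mat1{\widehat\Z}01$ and $\mat10{M\widehat\Z}1$, so we may work at one prime $\ell$ at a time. For $\ell\nmid M$, elementary matrices generate $\SL_2(\Z_\ell)$. For $\ell\mid M$, the available row operations take a first column $(a,c)\equiv(1,0)\bmod M$ to $(a,M)$, then to $(1,M)$, and then to $(1,0)$.
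\end{proof}

\section{Parametrizations whose level is the conductor}\label{s:level}

In this section $A$ is strongly modular over $\Q$ of conductor $N$. We extend the curves of Corollary \ref{cor:L} to parametrizations and then bound their level. This leads to the core result, Theorem \ref{thm:core}. We first recall the relevant properties of newforms.

\para{Newforms and Euler factors}\label{newforms}
For a newform $f=\sum a_n(f)q^n$ of weight $2$, level $N_f$, character $\eps_f$, and coefficient field $K_f$, let $A_f$ be the associated quotient of $J_1(N_f)$. By \cite{Rib80}, the Hecke operators identify $K_f$ with $\End(A_f)\otimes\Q$. Nonconjugate newforms give nonisogenous $A_f$.

Thus the center of $\End(A)\otimes\Q$ is $Z=\prod_fK_f$, where $f$ ranges over the conjugacy classes of newforms that occur in $A$, and $W=\bigoplus_fW^f$ accordingly. We let $a_n\in Z$ and, for each prime $\ell$, $P_\ell\in Z[X]$ be the elements with components
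\[
\textstyle a_n(f)\quad\text{and}\quad P_\ell^f=1-\frac{a_\ell(f)}{\ell}X+\frac{\eps_f(\ell)}{\ell}X^2,
\]
where $\eps_f(\ell)=0$ for $\ell\mid N_f$. Likewise, the nebentypus $\eps$ has the components $\eps_f$.

The $n$-th coefficient of a cuspform is the first coefficient of its image under $T_n$. Hence the logarithm of $X_1(N_f)\to A_f$ is $\sum\frac{a_n(f)}nv_fq^n$ for a $K_f$-basis $v_f$ of $\Lie A_f$. By the decomposition of $J_1(M)$ up to isogeny, the $\lambda_\phi$ with $\phi\in\Par_M(A)\otimes\Q$ are therefore exactly the finite sums of the series
\begin{equation}\label{eq:span}
\textstyle\sum_n\frac{a_n}{n}v\,q^{dn}=V_d\prod_\ell P_\ell(V_\ell)^{-1}(vq)\quad\text{with}\quad v\in W^f\quad\text{and}\quad dN_f\mid M.
\end{equation}

In our model the Eichler--Shimura relation reads $T_\ell=\mathrm{Ver}+\langle\ell\rangle\Frob$ (see \cite[Section 3]{Gro90}). Thus, for $\ell\nmid pN_f$,
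\begin{equation}\label{eq:ES}
a_\ell(f)=\ell\Frob_\ell^{-1}+\eps_f(\ell)\Frob_\ell\quad\text{on}\quad T_pA_f\otimes\Q ,
\end{equation}
and the determinant of $\Frob_\ell$ over $K_f\otimes\Q_p$ is $\ell/\eps_f(\ell)$. In other words, the $(-1)$-twist of the Tate module is the representation attached to $f$ when one uses geometric Frobenii. By Carayol's theorem \cite{Car86}, it has the same conductor and local $L$-factors as $f$. The statement about conductors gives
\begin{equation}\label{eq:cond}
\textstyle N=\prod_fN_f^{\dim W^f}.
\end{equation}
The statement about $L$-factors says that, for $\ell\ne p$, the polynomial $P_p^f$ is the determinant over $K_f\otimes\Q_\ell$ of $1-X\Frob_p^{-1}$ on $(T_\ell A_f)^{I_p}\otimes\Q$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:kill}
P_p(\Frob_p)\quad\text{kills}\quad(T_\ell A)^{I_p}\otimes\Q .
\end{equation}

The $a_n$ need not be endomorphisms of $A$. Away from $p$, we can correct this without exceeding the level $N$.

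\begin{lem}\label{lem:away}
If the nebentypus of $A$ is integral, then for every prime $\ell\ne p$ there is a power series $R_\ell$ with constant term $1$ and coefficients in $Z\cap\End(A)_{(p)}$ such that, for every $f$, the $f$-component of $R_\ell P_\ell$ is a polynomial of degree $\le\val_\ell(N/N_f)$.
\end{lem}

\begin{proof}
An element of $\End(A)\otimes\Q$ that preserves $T_pA$ lies in $\End(A)_{(p)}$. Thus, if $\ell\nmid N$, then \eqref{eq:ES} shows that $P_\ell$ has coefficients in $\End(A)_{(p)}$, and we take $R_\ell:=P_\ell^{-1}$.

If $\ell^2\mid N$, we take $R_\ell:=1$ and need to check that $\deg P_\ell^f+\val_\ell(N_f)\le\val_\ell(N)$. If $\val_\ell(N_f)\le1$, then the left side is at most $2$. If $\val_\ell(N_f)\ge2$ and $\dim A_f=1$, then $\eps_f$ is trivial and $a_\ell(f)=0$, so $P_\ell^f=1$. If $\val_\ell(N_f)\ge2$ and $\dim A_f\ge2$, then \eqref{eq:cond} gives $\val_\ell(N)\ge2\val_\ell(N_f)$, which suffices.

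If $\val_\ell(N)=1$, then $A$ is isogenous to $E\times A'$, where $E$ is an elliptic curve with multiplicative reduction at $\ell$ and $A'$ has good reduction at $\ell$. We set $a:=a_\ell(E)=\pm1$. The nebentypus factors through $(\Z/\frac N\ell\Z)^\times$, so $\eps(\ell)\in\End(A)$ is defined, and it is $1$ on $E$. For any choice of $\Frob_\ell$, the operator
\[
\widetilde a:=\ell\Frob_\ell^{-1}+\eps(\ell)\Frob_\ell
\]
preserves $T_pA$. It is $a_\ell$ on $A'$, and on $E$ it is the trace $a(1+\ell)$ of $\Frob_\ell$. Hence the polynomial $\widetilde P:=1-\frac{\widetilde a}\ell X+\frac{\eps(\ell)}\ell X^2$ has coefficients in $Z\cap\End(A)_{(p)}$. It equals $P_\ell$ on $A'$ and $(1-aX)P_\ell$ on $E$, so $R_\ell:=(1-aX)\widetilde P^{-1}$ works.
\end{proof}

\para{The filtration by the level}\label{filtration}
Until the end of the proof of Theorem \ref{thm:core}, we assume that the nebentypus is integral. We write $N=p^\nu N'$ with $p\nmid N'$ and set $P:=P_p$. For $m\ge0$, we consider the $\Q$-vector space
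\[
U_m:=\{w\in P(V)^{-1}W[V]\mid\text{each $f$-component of $P(V)w$ has degree}\le m-\val_p(N_f)\}.
\]
By definition, $w\in U_m$ if and only if $Vw\in U_{m+1}$. By \eqref{eq:cond},
\begin{equation}\label{eq:dim}
\textstyle\dim U_m\ge\sum_f(m+1-\val_p(N_f))\dim W^f=g(m+1)-\nu .
\end{equation}
We regard $w\in U_m$ as a series in $q$ as in \S\ref{curves} and set
\[
\textstyle\lambda_w:=\prod_{\ell\ne p}R_\ell(V_\ell)\,w .
\]
By Lemma \ref{lem:away} and \eqref{eq:span}, this is the logarithm of a $\phi_w\in\Par_{p^mN'}(A)\otimes\Q$, and $c_{\phi_w}$ is the constant term of $w$. We have $\lambda_w^{(1)}=w$, and every other $\lambda_w^{(n)}$ lies in $\End(A)_{(p)}\cdot w$. Thus Lemma \ref{lem:cartier} and Proposition \ref{prop:criterion} give
\begin{equation}\label{eq:equiv}
w\in C\iff\phi_w\in\Par_{p^mN'}(A)_{(p)}\iff\lambda_w\in\cP .
\end{equation}
The middle condition holds for a nonzero multiple of any $w\in U_m$, so $P(V)^{-1}W\subset C\otimes\Q$. Together with \eqref{eq:kill}, this shows that Corollary \ref{cor:L} applies. Its module $L$ is the increasing union of the
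\[
L_m:=C\cap U_m,
\]
and $L_m$ is a $\Z_{(p)}$-lattice in $U_m$ by Corollary \ref{cor:L} (a).

The next lemma says that modulo $p$ one cannot remove more powers of $p$ from the level than it contains. Its proof follows the pattern of Ihara's lemma \cite{Iha75}.

\begin{lem}\label{lem:ihara}
For every $m\ge0$, we have $L_m\cap(V^{m+1}L+pL)=pL_m$.
\end{lem}

\begin{proof}
Let $w=V^{m+1}x+py$ with $w\in L_m$ and $x,y\in L$. By \eqref{eq:equiv}, the functions $\lambda_w$, $\lambda_x$, and $\lambda_y$ lie in $\cP$. Let $S\subset\SL_2(\Q)$ be the stabilizer of the class of $\lambda_w$ in $\cP/p\cP$. It contains $\Gamma:=\Gamma_1(p^mN')$, which changes $\lambda_w$ only by constants. It also contains $\mat1{p^{-m-1}}01$, because $\lambda_w(z)\equiv\lambda_x(p^{m+1}z)\bmod p\cP$.

Let $\overline\Gamma\subset\overline S$ be the closures in the finite adelic points of $\SL_2$. The subgroup $\overline\Gamma$ is open and meets $\SL_2(\Q)$ in $\Gamma$. Thus $\overline S=S\overline\Gamma$ and $\overline S\cap\SL_2(\Q)=S$.

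The subgroup $\overline S\cap\SL_2(\Q_p)$ contains $\mat1{p^{-m-1}\Z_p}01$ and $\mat10{p^m\Z_p}1$. Hence it contains
\[
\mat1u01\mat10{-1/u}1\mat1u01=\mat0u{-1/u}0\quad\text{for}\quad u=p^{-m}\quad\text{and}\quad u=p^{-m-1},
\]
and so also $\mat p00{1/p}$. Conjugation by powers of the latter yields all the elementary matrices, so $\SL_2(\Q_p)\subset\overline S$. It follows that $\mat{p^s}00{p^{-s}}\in S$ for any $s>0$ with $p^s\equiv1\bmod N'$.

This means that $\lambda_w(z)-\lambda_w(p^{2s}z)\in p\cP$. By \eqref{eq:equiv} applied to $\frac1p(1-V^{2s})w$, we get $(1-V^{2s})w\in pC$. Since $1-V^{2s}$ is a unit of $\Lambda$, we conclude that $w\in pC\cap U_m=pL_m$.
\end{proof}

\begin{prop}\label{prop:level}
We have $L=L_\nu+VL$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:L} (b), there is a $j\ge1$ with $L=L_{j-1}+VL$, and $L/V^jL$ is a free $\Z_{(p)}$-module of rank $gj$. We let $Q_k$ be the image of $L_k$ in the $gj$-dimensional $\F_p$-vector space
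\[
Q:=L/(V^jL+pL).
\]
Lemma \ref{lem:ihara} gives $Q_{j-1}\cong L_{j-1}/pL_{j-1}$. Thus, by \eqref{eq:dim}, the codimension of $Q_{j-1}$ is at most $\nu$.

Suppose that $Q_k=Q_{k+1}$ for some $k\ge j-1$. Since $VL_k\subset L_{k+1}$, the subspace $Q_k$ is then stable under $V$. Since $Q=Q_k+VQ$ and $V$ is nilpotent on $Q$, it follows that $Q_k=Q$. The chain $Q_{j-1}\subset Q_j\subset\cdots$ therefore increases strictly until it reaches $Q$, so $Q_{j-1+\nu}=Q$. By Nakayama's lemma,
\[
L=L_{j-1+\nu}+V^jL .
\]
Thus, for every $w\in L$, there is a $y\in L$ with $V^{j-1}w-V^jy\in L_{j-1+\nu}$. This says that $w-Vy\in L_\nu$.
\end{proof}

\begin{thm}\label{thm:core}
For a strongly modular abelian variety $A$ over $\Q$ of conductor $N$ with integral nebentypus, the map
\[
\Par_N(A)\to\Lie\cA,\qquad\phi\mapsto c_\phi,
\]
is surjective.
\end{thm}

\begin{proof}
It suffices to check this after localizing at each prime $p$. By Corollary \ref{cor:L} (b) and Proposition \ref{prop:level}, every $v\in\fa_{(p)}$ is the constant term of some $w\in L_\nu$. Then $c_{\phi_w}=v$, and $\phi_w\in\Par_N(A)_{(p)}$ by \eqref{eq:equiv}.
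\end{proof}

The following examples show that the level cannot be lowered in general. The first one concerns Lemma \ref{lem:away}, and the second one concerns the formal group itself.

\begin{eg}\label{eg:surface}
The curves $y^2-xy+y=x^3$ and $y^2+5xy+4y=x^3$ have conductors $14$ and $34$. Their reductions at $2$ are nonsplit and split, respectively, and on both curves $(0,0)$ has order $3$. The quotients $E_1$ and $E_2$ by these points contain $\mu_3$, and we set $A:=(E_1\times E_2)/\mu_3$ for the diagonal embedding. Its nebentypus is trivial and $N=14\cdot34$.

Over $\Z_3$, each $E_i\to A$ extends to a closed immersion of abelian schemes, whereas $E_1\times E_2\to A$ extends to an isogeny that is not \'etale. Thus $\fa\otimes\Z_3$ is not the sum of its intersections with the two coordinate lines, so $a_2=(-1,1)$ does not preserve $\fa$.

Now suppose that $\Par_M(A)\to\fa$ is surjective. By \eqref{eq:span}, both $14$ and $34$ divide $M$. If $4\nmid M$, then every $d$ in \eqref{eq:span} is odd, so twice the coefficient of $q^2$ in $\lambda_\phi$ is $a_2c_\phi$. This vector lies in $\fa$ by \S\ref{curves}, so $a_2$ would preserve $\fa$. Therefore $N\mid M$.
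\end{eg}

\begin{eg}\label{eg:Qcurve}
We use the classical family of curves $E_h$ with a $7$-isogeny, whose invariants are
\[
c_4=(h^2+13h+49)(h^2+5h+1),\qquad c_6=-(h^2+13h+49)(h^4+14h^3+63h^2+70h-7).
\]
The discriminant is $h(h^2+13h+49)^2$, and $E_h$ is $7$-isogenous to the quadratic twist of $E_{49/h}$ by $-7$.

Let $K:=\Q(\sqrt2)$ and $\alpha:=1+2\sqrt2$, which has norm $-7$. We take $h:=\alpha^2$ and let $E$ be the twist of $E_h$ by $-\alpha$. Then $E$ is $7$-isogenous over $K$ to its conjugate. Since $K$ is real, $\End_K(E)=\Z$, so the endomorphism algebra of $\Res_{K/\Q}(E)$ is $\Q(\sqrt{\pm7})$. By \cite{Rib04, KW09}, this surface is isogenous to a single $A_f$, so $N=N_f^2$. We claim that
\[
\sqrt2\mid\fc_\phi\quad\text{for every $K$-isogenous curve $E'$ and every }\phi\in\Par_{N_f}(E').
\]

We work over $\Q_2(\sqrt2)$, where $h\equiv1\bmod4$. The invariant $j=j(E)$ is a unit, so the curve
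\[
\textstyle y^2+xy=x^3-\frac{36}{j-1728}x-\frac1{j-1728}
\]
has good ordinary reduction. The curve $E$ is its twist by $-c_6(E)/c_4(E)\equiv-\frac{141}7\alpha\equiv\alpha\bmod4$. Twists by units that are $1\bmod4$ are unramified. Hence $E$, and with it $E'$, is the twist by $\alpha=1+4/\sqrt2$ of a curve with good ordinary reduction. This twist is ramified, so $E'$ has additive reduction. It has an equation
\[
\textstyle y^2+xy=x^3+\big(\frac1{\sqrt2}+e_2\big)x^2+e_4x+e_6
\]
with integral $e_i$ and unit discriminant. Scaling by $\sqrt2$ gives an integral equation whose discriminant has normalized valuation $12$. This equation is minimal because the reduction is bad. Its $xy$-coefficient is $\sqrt2$, so its formal logarithm $t+\frac{\sqrt2}2t^2+\cdots$ is not integral.

On the other hand, the additive reduction gives $a_n(f)=0$ for even $n$. By \eqref{eq:span}, the series $\lambda_\phi$ has only odd exponents, so it is integral at $\sqrt2$ by \S\ref{curves}. If $\fc_\phi$ were prime to $\sqrt2$, then $t(\phi(q))$ would be invertible under composition over $\Z_2[\sqrt2]$. The formal logarithm would then be integral, a contradiction.

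In contrast, $K$ has class number $1$, so Theorem \ref{main-elliptic} gives each $E'$ a parametrization of level $N_f^2$ with $\fc_\phi=(1)$.
\end{eg}

\section{The Manin constant over number fields}\label{s:final}

It remains to deduce the theorems of the introduction. From now on, $A$ is an abelian variety over a number field $K$ and $B=\Res_{K/\Q}(A)$.

\begin{thm}\label{thm:image}
For a strongly modular $A$ of conductor $N$ and a multiple $M$ of $N$, the image of the map $\Par_M(A)\to\Lie\cA$ is $\Lie\cB^\flat$.
\end{thm}

\begin{proof}
Every homomorphism $\phi\colon J_1(M)\to B$ satisfies $\phi\circ\langle d\rangle=\eps(d)\circ\phi$ for $d\in(\Z/M\Z)^\times$. Its image on homology is therefore stable under $\eps$, so $\phi$ factors through $B^\flat$. Hence $\Par_M(A)=\Par_M(B^\flat)$. By the N\'eron property, all the $c_\phi$ lie in $\Lie\cB^\flat$. By Theorem \ref{thm:core} applied to $B^\flat$, those of level $N$ already fill out this lattice.
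\end{proof}

\begin{lem}\label{lem:neben}
The nebentypus satisfies the following.
\begin{enumerate}
\item[(a)] If $K/\Q$ is abelian and $A$ is an optimal quotient of $J_1(M)_K$, then $A$ is strongly modular with integral nebentypus.
\item[(b)] If $A$ is a strongly modular elliptic curve with complex multiplication, then its nebentypus is integral.
\item[(c)] If $A$ is a strongly modular elliptic curve without complex multiplication, then $K/\Q$ is abelian, and the nebentypus is integral if and only if $j(A)$ lies in a compositum of quadratic fields.
\end{enumerate}
\end{lem}

\begin{proof}
For a prime $p$, we set $\cV:=T_pB\otimes\overline\Q_p$. In (a), this is a quotient of a sum of twists of $T_pJ_1(M)\otimes\overline\Q_p$ by Dirichlet characters. Its constituents are therefore attached to newforms, and $A$ is strongly modular by Faltings's isogeny theorem.

In all three cases, $\cV$ is thus a sum of irreducible $2$-dimensional representations. We regard $\eps$ as a character of $\Gal(\overline\Q/\Q)$. By \S\ref{newforms}, the operator
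\[
D(\sigma):=\chi_{\mathrm{cyc}}(\sigma)\,\eps(\sigma)^{-1}
\]
acts on each irreducible subrepresentation as the determinant of $\sigma$.

In (b), let $F$ be the field of complex multiplication. Every $A_f$ in $B$ is geometrically isogenous to a power of $A$, so every $f$ has complex multiplication by $F$ (see \cite{Shi71}). Hence an element $\sigma$ that is nontrivial on $F$ has trace $0$ on each constituent, so that $D(\sigma)=-\sigma^2$. For such $\sigma$, the operator $\eps(\sigma)$ preserves every $T_pB$. These $\sigma$ generate the Galois group, so (b) follows.

In (c), let $\rho$ be a constituent of $\cV$. By Frobenius reciprocity, its restriction to $K$ is $T_pA\otimes\overline\Q_p$, so $\cV\simeq\rho\otimes\mathrm{Ind}_K^\Q\mathbf 1$. Since $\rho$ is irreducible on every open subgroup, its tensor product with an irreducible representation of finite image is irreducible. Thus $\mathrm{Ind}_K^\Q\mathbf 1$ is a sum of characters, and $K/\Q$ is abelian.

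We may now assume that $K/\Q$ is abelian with group $G$. We have $B_K=\prod_{\tau\in G}A^\tau$ and, correspondingly, $\cV=\bigoplus\cV_\tau$ with $\sigma\cV_\tau=\cV_{\sigma\tau}$. For a character $\chi$ of $G$, let $u_\chi$ act on $\cV_\tau$ by $\chi(\tau)$. Then $u_\chi^{-1}\sigma u_\chi=\chi(\sigma)^{-1}\sigma$, so the description of $D$ by determinants gives
\[
u_\chi^{-1}D(\sigma)u_\chi=\chi(\sigma)^{-2}D(\sigma).
\]
It follows that $D(\sigma)\cV_\tau=\cV_{\sigma^2\tau}$. Thus $\eps(\sigma)$ is a product of quasi-isogenies
\begin{equation}\label{eq:components}
A^{\sigma^2\tau}\to A^\tau\quad\text{for}\quad\tau\in G .
\end{equation}
Consequently, $B^\flat_K\to B_K$ is a product of isogenies onto the factors $A^\tau$, and these isogenies are conjugate to one another. In (a), the optimal quotient map factors through the one onto $A$, which is therefore an isomorphism. Hence $B^\flat=B$.

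In (c), the quasi-isogenies \eqref{eq:components} are conjugate and $\eps(\sigma)$ has finite order, so they have degree $1$. Without complex multiplication, a quasi-isogeny of degree $1$ between elliptic curves is a homomorphism if and only if the two curves have the same $j$-invariant. Thus $\eps$ is integral if and only if the squares in $G$ fix $j(A)$.
\end{proof}

\begin{cor}\label{cor:elliptic}
For a strongly modular elliptic curve $E$ over $K$ of conductor $N$ that has complex multiplication or has its $j$-invariant in a compositum of quadratic fields, the nonzero ideals $\fc_\phi$ with $\phi\in\Par_N(E)$ are precisely the integral ideals in the class of $\omega_\cE$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:image} and Lemma \ref{lem:neben}, the $c_\phi$ range over all of $\Lie\cE=\Hom_{\cO_K}(\omega_\cE,\cO_K)$. The images of the nonzero elements of this module are the ideals isomorphic to $\omega_\cE$.
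\end{proof}

The module $\omega_\cE$ is free if and only if $E$ has a global minimal Weierstrass equation, so Theorem \ref{main-elliptic} follows.

\begin{rem}\label{rem:Qcurves}
A $\Q$-curve without complex multiplication is a geometric factor of some $A_f$ whose endomorphisms are all defined over an abelian field $K$ (see \cite{Rib80, Rib04, KW09}). It is therefore isogenous to an optimal quotient of $J_1(N_f)_K$, to which the corollary applies by Lemma \ref{lem:neben}. A curve with complex multiplication by $F$ is isogenous to one over an abelian extension of $F$ whose Hecke character comes from $F$ by the norm (see \cite{Shi71}), and such a curve is strongly modular.
\end{rem}

For a subgroup $\Delta\subset(\Z/N\Z)^\times$ and a multiple $M$ of $N$, we let $X_\Delta(M)$ be the quotient of $X_1(M)$ by the diamond operators whose classes lie in $\Delta$. For $\Delta=(\Z/N\Z)^\times$, this is $X_0(M)$.

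\begin{cor}\label{cor:X0}
For a strongly modular $A$ of conductor $N$ whose nebentypus is integral and trivial on $\Delta$, and for a $v\in\Lie\cA$,
\begin{enumerate}
\item[(a)] $ev=c_\phi$ for some $\phi\colon X_\Delta(N)_K\to A$, where $e$ is the exponent of $A(K)_{\mathrm{tors}}$;
\item[(b)] $v=c_\phi$ for some $\phi\colon X_\Delta(mN)_K\to A$, for any given $m>1$.
\end{enumerate}
\end{cor}

\begin{proof}
We choose a $\psi\in\Par_N(A)$ with $c_\psi=v$. For $d\in\Delta$, the map $\psi\circ\langle d\rangle-\psi$ induces $0$ on the Jacobian, so it is a constant in $A(K)$. These constants form a homomorphism $\Delta\to A(K)_{\mathrm{tors}}$. Thus $e\psi$ descends to $X_\Delta(N)_K$, and $\psi(z)-\psi(mz)$ descends to $X_\Delta(mN)_K$.
\end{proof}

\begin{thm}\label{thm:optimal}
Every strongly modular $A$ with integral nebentypus admits a surjection $J_1(M)_K\to A$ with Manin constant $1$ for some $M$. Moreover, for any $A$ over an abelian $K$, the conditions \textup{(i)}--\textup{(iii)} of Theorem \ref{main-optimal} are equivalent.
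\end{thm}

\begin{proof}
We first note that every $\gamma$ in the kernel of $\cA(\cO_K[[q]])\to\cA(\cO_K)$ agrees with a parametrization modulo any given power of $q$. Indeed, if $\gamma-\phi$ vanishes modulo $q^k$, then its $k$-th coefficient lies in $\Lie\cA$. By Theorem \ref{thm:image}, it equals some $c_\psi$, and we may improve $\phi$ by adding $\psi(kz)$.

Let $e_1,\dots,e_r$ be a $\Z$-basis of $\Lie\cA$. On the $\gamma$ that vanish modulo $q^{2r}$, the logarithm is linear modulo $q^{4r}$. Hence there is a parametrization $\phi$ of some level $M$ with
\[
\textstyle\lambda_\phi=\sum_nv_nq^n\equiv\sum_{i=1}^re_i\,(q^{2r+2i-2}+q^{2r+2i-1})\bmod q^{4r}.
\]
Each $e_i$ is a difference of two consecutive vectors $nv_n$, so the $nv_n$ generate $\Lie\cA$. Since $\phi^*\omega=\sum\langle\omega,nv_n\rangle q^{n-1}dq$, the map $\phi^*$ is injective, and $\phi^*\omega$ is integral only if $\omega$ extends to $\cA$. Thus $J_1(M)_K\to A$ is surjective with Manin constant $1$.

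Suppose that (iii) holds. We factor the surjection just constructed as $J_1(M)_K\to A'\to A$, where the first map is optimal and the second one is an isogeny. The $nv_n$ lie in $\Lie\cA'$, so this isogeny is \'etale on N\'eron models. It is therefore an isomorphism, which gives (ii). Certainly, (ii) implies (i).

Finally, suppose that $\phi\colon J_1(M)_K\to A$ is an optimal quotient. Lemma \ref{lem:neben} (a) gives the first part of (iii). An isogeny $A'\to A$ that is \'etale on N\'eron models identifies their formal groups. Thus Proposition \ref{prop:criterion}, applied to $\Res_{K/\Q}(A')$ at every prime, shows that $\phi$ factors through $A'$. Since the kernel of $\phi$ is connected, $A'\to A$ is an isomorphism.
\end{proof}

\end{document}
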